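\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{tm}{Theorem}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}

\begin{document}

\title{Smallest quadratic fields with a given torsion group:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamienny and Najman determined the quadratic field of least absolute discriminant over which a given group is the torsion group of an elliptic curve. We give a proof that needs no computer and quotes no rank. The Jacobians of $X_1(13)$, $X_1(16)$ and $X_1(18)$ are all treated by one descent, along $1-\gamma$ for an automorphism $\gamma$ of order $3$ or $4$.
\end{abstract}
\textbf{Keywords} Elliptic curves, torsion, quadratic fields, descent

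\section{Introduction}

The points of an elliptic curve $E$ over a number field $K$ form a finitely generated group, so $E(K)_{tors}$ is finite. Mazur \cite{Maz} listed the possibilities for $K=\Q$. The list for quadratic fields is due to Kenku and Momose \cite{KM} and Kamienny \cite{Kam}.

\begin{tm}\label{kkm}
If $[K:\Q]=2$, then $E(K)_{tors}$ is one of $\Z/n\Z$ $(n\le 18,\ n\ne17)$, $\Z/2\Z\oplus\Z/2n\Z$ $(n\le6)$, $\Z/3\Z\oplus\Z/3n\Z$ $(n\le 2)$ and $\Z/4\Z\oplus\Z/4\Z$.
\end{tm}

Call $K$ \emph{the smallest field} for a group $T$ if $T$ is the torsion group of an elliptic curve over $K$, and every other quadratic field with this property has larger absolute discriminant. Eighteen of the groups above occur over $\Q(\sqrt{-3})$ or $\Q(i)$, as described by Najman \cite{Naj1,Naj2}. The main result of Kamienny and Najman \cite[Section 3]{KN} settles the other eight.

\begin{tm}\label{main}
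The smallest fields are as follows.
$$\begin{array}{ll@{\qquad\qquad}ll}
\Z/11\Z&\Q(\sqrt{-7})&\Z/16\Z&\Q(\sqrt{-15})\\
\Z/13\Z&\Q(\sqrt{17})&\Z/18\Z&\Q(\sqrt{33})\\
\Z/14\Z&\Q(\sqrt{-7})&\Z/2\Z\oplus\Z/10\Z&\Q(\sqrt{-2})\\
\Z/15\Z&\Q(\sqrt{5})&\Z/2\Z\oplus\Z/12\Z&\Q(\sqrt{13})
\end{array}$$
\end{tm}

The original proof goes through the fields one at a time. It uses machine computations of ranks, twenty of them for Jacobians of genus $2$, together with results of \cite{KM,Naj1,Naj2,Rab}. Bosman, Bruin, Dujella and Najman \cite{BBDN} and Krumm \cite{Kru} later shortened the cases $13$ and $18$; see also \cite{DFK}. They start from the finiteness of $J_1(N)(\Q)$, which comes either from a computer or from the descents of Mazur and Tate \cite{MT} and Kubert \cite{Kub} (and of Kenku \cite{Ken} for $N=16$). Trbovi\'c \cite{Trb} and Banwait and Derickx \cite{BD} treat many more fields by machine. Over fields $\Q(\sqrt{-p})$, Avci \cite{Av} gives descents by hand for the two noncyclic groups, which cover three of the twists in Section 4, and reports a theorem of Derickx excluding $\Z/16\Z$.

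Here we prove all of Theorem \ref{main} by hand, including the finiteness theorems just mentioned. The main simplification is in Section 5. Each of the three curves of genus $2$ has an automorphism $\gamma$ for which $1-\gamma$ is, up to a unit, the endomorphism $\sqrt{-3}$ or $1+i$ of its Jacobian. Descent along it is very short: for $X_1(13)$ it comes down to one congruence for one unit, and for $X_1(16)$ it treats all the required twists together. Descent by such endomorphisms is a known technique \cite{PS,Sch}, but I have not seen it applied to these curves. The passage from finiteness to Theorem \ref{t13} follows \cite{BBDN,DFK,Kru}, and the methods of Section 4 are classical.

From the literature we take the equations and cusps of the modular curves, and the general theory of descent and reduction. Theorem \ref{kkm} serves only to show that a torsion group containing one of our eight groups is equal to it.

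\section{The modular curves over a quadratic field}

Write $K=\Q(\sqrt d)$ with $d$ squarefree, and let $\sigma$ be its nontrivial automorphism. In order of absolute discriminant, the first fields have
$$d=-3,\ -1,\ 5,\ -7,\ \pm2,\ -11,\ 3,\ 13,\ -15.$$
For each of our groups $\Z/m\Z\oplus\Z/n\Z$, some $E(K)$ contains the group if and only if $X_1(m,n)$ has a noncuspidal $K$-point. Put
$$g=x^3-x^2-2x+1,\qquad h=x^2-x.$$
In the following table, the cusps of degree at most $2$ are the points at infinity and the points at which the last column vanishes.
$$\begin{array}{lll}
X_1(11)&2y^2=x^3-2x^2+2&x(x-2)\\
X_1(13)&y^2=g^2+4h^2&x(x-1)\\
X_1(14)&y^2=x(x^2-11x+32)&x(x-4)(x-8)\\
X_1(15)&y^2=x(x^2-7x+16)&x(x-4)(x^2-4x+16)\\
X_1(16)&y^2=x(x^2+1)(x^2+2x-1)&x(x^4-1)(x^2+2x-1)\\
X_1(18)&y^2=g^2+8h^2&x(x-1)(x^2-x+1)\\
X_1(2,10)&y^2=x(x^2+x-1)&x(x^2-1)(x^2+x-1)(x^2-4x-1)\\
X_1(2,12)&y^2=x(x^2-x+1)&x(x^4-1)(x^2-x+1)(x^2-4x+1)
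\end{array}$$
These are the models of \cite{Baa,Rab} listed in \cite[Section 2]{KN}, after completing squares. In terms of the coordinate used there, ours is $2x$ for $N=11$, $4x+4$ for $N=14,15$, and $-x$ for $N=18$. We have included the cusps $(\pm i,0)$ of $X_1(16)$; see \cite[Section 4]{BD}.

For the four curves $y^2=x(x^2+ax+b)$ we put $D=a^2-4b$. In the order of the table, $D=-7,-15,5,-3$. We also note that
\begin{equation}\label{t}
t=\frac gh=x+\frac1{1-x}+\frac{x-1}{x}-1
\end{equation}
is invariant under the map $x\mapsto1/(1-x)$, which has order $3$.

Let $X$ be one of the curves, $J$ its Jacobian, and $J_d$ the Jacobian of the twist in which $y^2$ is replaced by $dy^2$. Sections 4 and 5 prove the following.

\begin{prop}\label{fin}
The group $J(\Q)$ is finite for all eight curves. The group $J_d(\Q)$, and hence $J(K)$, is finite in the following cases.
$$\begin{array}{ll}
X_1(15):&d=-3,-1\\
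X_1(11),\ X_1(14):&d=-3,-1,5\\
X_1(2,10):&d=-3,-1,5,-7,2\\
X_1(2,12):&d=-3,-1,5,-7,\pm2,-11,3\\
X_1(16):&d=-3,-1,5,-7,\pm2,-11,3,13
\end{array}$$
\end{prop}

We control finite groups of points by the usual lemma on reduction.

\begin{lem}\label{red}
Let $p$ be an odd prime of good reduction, and suppose that a torsion point of $J(K)$ reduces to zero at a prime $\mathfrak p\mid p$. Then the point is zero, unless $p=3$ and $3$ ramifies in $K$, in which case it is killed by $3$. Reduction is always injective on $J(\Q)_{tors}$.
\end{lem}
\begin{proof}
Let $e\le2$ be the ramification index. By the formal logarithm, the points that are zero modulo $\mathfrak p^r$ form a torsion-free group once $r>e/(p-1)$. We may take $r=1$ except when $p=3$ and $e=2$. In that case three times our point is zero modulo $\mathfrak p^2$.
\end{proof}

Recall also that an elliptic curve with $n$ points over $\F_p$ has $n(2p+2-n)$ points over $\F_{p^2}$.

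\section{Smallest field for each group}

We deduce Theorem \ref{main} from Proposition \ref{fin}. Each proof gives a noncuspidal point over the stated field, and then shows that there are only cusps over the competing fields $K$. Apart from levels $13$ and $18$, these are exactly the fields listed in the proposition. We begin with the curves of genus $1$.

\begin{tm}
The smallest field for $\Z/11\Z$ is $\Q(\sqrt{-7})$.
\end{tm}
\begin{proof}
The point $(-2,\sqrt{-7})$ is not a cusp. The curve has $5$ points over each of $\F_3$ and $\F_5$, hence $15$ over $\F_9$ and $35$ over $\F_{25}$. By Lemma \ref{red}, a finite $X(K)$ has order dividing $5$, so it consists of the five rational cusps.
\end{proof}

\begin{tm}
The smallest fields for $\Z/14\Z$ and $\Z/2\Z\oplus\Z/10\Z$ are $\Q(\sqrt{-7})$ and $\Q(\sqrt{-2})$ respectively.
\end{tm}
\begin{proof}
The required points are $((11+\sqrt{-7})/2,0)$ and $(-2,\sqrt{-2})$.

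Modulo $3$ both curves become $y^2=x(x^2+x-1)$, which has $6$ points. So the six rational cusps form the group $X(\Q)\simeq\Z/6\Z$, and $X(\F_9)\simeq\Z/2\Z\oplus\Z/6\Z$. A finite $X(K)$ injects into $X(\F_9)$. Otherwise the kernel would contain a point of order $3$ independent of the rational one, giving $X[3]\subset X(K)$. The discriminant $16b^2D$ would then be a cube in $K$ \cite[\S5.3]{Ser}, whereas it is divisible exactly once by $7$, respectively $5$.

Thus $X(K)=X(\Q)$, unless $X(K)$ has order $12$ and $K=\Q(\sqrt D)$. Among our cases this happens only for $X_1(2,10)$ over $\Q(\sqrt5)$, where there are $12$ cusps.
\end{proof}

\begin{tm}
The smallest fields for $\Z/15\Z$ and $\Z/2\Z\oplus\Z/12\Z$ are $\Q(\sqrt{5})$ and $\Q(\sqrt{13})$ respectively.
\end{tm}
\begin{proof}
The required points are $(6+2\sqrt5,10+6\sqrt5)$ and $(4,2\sqrt{13})$.

Both curves have $8$ points over $\F_7$ and $64$ over $\F_{49}$. If $d=-3$, then $7$ splits, so the eight cusps over $K$ exhaust $X(K)$. In the other cases $K\ne\Q(\sqrt D)$, so $X(K)$ is a cyclic $2$-group. Its points of order $4$ are then the two rational points with $x=\sqrt b$.

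Let $P=(x,y)\in X(K)$ with $x\neq0$. Since $\sigma$ negates $P-\sigma P$, no multiple of this point has order $4$. Hence $P-\sigma P\in\{O,(0,0)\}$, and $P$ has rational image under the $2$-isogeny to
$$X':\ y^2=x(x-1)(x-D).$$
The first coordinate of that image is $(y/x)^2=x+a+b/x$. As $|X'(\F_7)|=8$, the group $X'(\Q)$ consists of $X'[2]$ and the points $(-3,\pm12),(5,\pm20)$, respectively $(-1,\pm2),(3,\pm6)$.

For $X_1(15)$ we have $K=\Q(i)$, so the square $(y/x)^2$ is $0$ or $1$. The first value requires $\sqrt{-15}\in K$, and the second gives the cusps with $x=4$. For $X_1(2,12)$ we get $x+1/x\in\{0,1,\pm2,4\}$, and all these points are cusps.
\end{proof}

The table in the arXiv version of \cite{Trb} lists $\Z/2\Z\oplus\Z/12\Z$ over $\Q(\sqrt3)$. The irrational points over that field, however, have $x=2\pm\sqrt3$ and are cusps.

We pass to genus $2$. The next lemma is known from \cite{BBDN,DFK,Kru}; the symmetry of \eqref{t} makes it easy to check.

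\begin{lem}\label{obv}
Write $X_1(N)$ as $y^2=f(x)$ for $N=13,16,18$. If $K$ is any quadratic field and $P=(x,y)\in X(K)$ is not a cusp, then $\sigma P=(x,-y)$. In particular $x\in\Q$ and $f(x)\in d\,\Q^{*2}$.
\end{lem}
\begin{proof}
Take $p=3$ for $N=13,16$ and $p=5$ for $N=18$. We claim that the points of $X(\F_p)$ are reductions of rational cusps, and that the points of $X(\F_{p^2})$ with $x\notin\F_p\cup\{\infty\}$ are reductions of quadratic cusps. So we must see that $f(x)$ is a nonsquare in $\F_p(x)$ for every other $x\in\F_{p^2}$. Up to conjugation, and up to $x\mapsto1/(1-x)$ when $N\ne16$, the values to test are these, where $\omega^2+\omega+1=0$.
$$\begin{array}{c|cc|c|cccc}
N&\multicolumn{2}{c|}{13}&16&\multicolumn{4}{c}{18}\\ \hline
x&-1&\sqrt{-1}&1+\sqrt2&-1&\sqrt2&\sqrt{-2}&\omega\\
\text{norm of }f(x)&17&41&128&33&353&177&193
\end{array}$$
None of the norms is a square modulo $p$, which proves the claim.

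The divisor $P+\sigma P$ therefore reduces either to a fibre of $x$ or to the reduction of a $\Q$-rational sum of two cusps. Every fibre is equivalent to the cuspidal one at infinity. Since $J(\Q)$ is finite, Lemma \ref{red} shows that $P+\sigma P$ is linearly equivalent to a sum of two cusps. It is not equal to that sum, so it moves in a pencil. In genus $2$ this forces it to be a fibre of $x$. Finally $f(x)\ne0$, because the only rational root of any of the three polynomials belongs to a cusp.
\end{proof}

The congruences in the following proof are Krumm's \cite{Kru}.

\begin{tm}\label{t13}
The smallest fields for $\Z/13\Z$ and $\Z/18\Z$ are $\Q(\sqrt{17})$ and $\Q(\sqrt{33})$ respectively.
\end{tm}
\begin{proof}
The required points are $(-1,\sqrt{17})$ and $(-1,\sqrt{33})$.

Write $f=g^2+4mh^2$ with $m=1$ or $2$. A noncuspidal $K$-point has $x=r/s$ with coprime integers $r,s$. Then $G=s^3g(x)$ is odd, $H=rs(r-s)$ is even, and $G^2+4mH^2$ is $d$ times a square. Hence $d>0$ and $d\equiv1\pmod8$, so $d=17$ or $d\ge33$.

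It remains to exclude $d=17$ for $m=2$. If $3\mid H$, then $3\nmid G$ and $d\equiv1\pmod3$. Otherwise $x\equiv-1\pmod3$. Modulo $3$, the polynomial $f\equiv g^2-h^2$ is divisible by $g+h\equiv(x+1)^3$, so $3\mid f'(-1)$. Thus $f(x)\equiv f(-1)=33\pmod9$, and $3\mid d$.
\end{proof}

\begin{tm}
The smallest field for $\Z/16\Z$ is $\Q(\sqrt{-15})$.
\end{tm}
\begin{proof}
The point $(-3,2\sqrt{-15})$ is not a cusp. Suppose that $J(K)$ is finite and that $P\in X(K)$ is not a cusp. By Lemma \ref{obv}, $x(P)$ is rational. At a prime above $3$ it reduces to $0$, $\pm1$ or $\infty$, so $P$ has the same reduction as a rational cusp $C$. As $P\ne C$, Lemma \ref{red} shows that $3$ ramifies and $3P\sim3C$.

Because $3$ ramifies, $P$ and $\sigma P=(x,-y)$ have the same reduction. So $C$ is one of the Weierstrass points $(0,0)$ and $\infty$. But then $C$ is a base point of $|3C|$, and $P=C$, a contradiction.
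\end{proof}

\section{Descent for the curves of genus one}

In this section and the next we prove Proposition \ref{fin}. We allow $d=1$, which covers $J(\Q)$.

\begin{proof}[Proof of Proposition \ref{fin} for $X_1(11)$]
The case $d=1$ goes back to Billing and Mahler \cite{BM}. Let $\theta$ be a root of $c(x)=x^3-2x^2+2$ and put $M=\Q(\theta)$. This field has discriminant $-44$, so its class number is $1$ by Minkowski's bound, and its units of norm $1$ form an infinite cyclic group. Since $c$ is Eisenstein at $2$, we have $(2)=(\theta)^3$, and the square of a $\theta$-adic unit is $1$ modulo $\theta^2$. So the unit $1-\theta$, of norm $1$, represents the nontrivial class of that group modulo squares.

On $2dy^2=c(x)$, the map $(x,y)\mapsto\xi=2d(x-\theta)$ embeds $J_d(\Q)/2J_d(\Q)$ in $M^*/M^{*2}$. The norm of $\xi$ is a square, and its valuations are even away from $22d$ \cite[\S15]{Cas}. The polynomial $c$ is irreducible modulo $3$ and $5$. So above each of $2,3,5$ there is a single prime, of odd residue degree, and the valuation is even there too.

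Next consider the primes above $11$. If $v_{11}(x)<0$, then $v_{11}(x)$ is even, and so are the valuations of $\xi$. Otherwise we use $c\equiv(x-3)(x-5)^2\pmod{11}$. The case $x\equiv5$ is impossible, as it gives $c(x)\equiv77\pmod{121}$. So only the prime $(11,\theta-3)$ can divide $\xi$, and the norm again makes the valuation even. Hence $\xi$ is $1$ or $1-\theta$ modulo squares.

As $d$ is odd, so is $v_2(c(x))$. Thus $v_2(x)$ is either odd and negative, or positive. In these two cases we write, using $\theta^3=2(\theta^2-1)$,
$$\xi=2dx\,(1-\theta/x),\qquad\text{respectively}\qquad \xi=\theta^4d\,\frac{1-x/\theta}{1-\theta^2}.$$
Each is a square times a $\theta$-adic unit congruent to $1$ modulo $\theta^2$. This excludes $1-\theta$, so $J_d(\Q)/2J_d(\Q)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fin} for the curves $y^2=x(x^2+ax+b)$]
Descent by $2$-isogeny \cite[III.6]{ST} gives subgroups $S,S'$ of $\Q^*/\Q^{*2}$ with $|S||S'|=2^{r+2}$, where $r$ is the rank of $J_d(\Q)$. A squarefree integer $s$ in $S$, respectively $S'$, divides $bd$, respectively $Dd$, and the equation
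$$w^2=su^4+ad\,u^2v^2+\frac{bd^2}{s}v^4,\qquad\text{respectively}\qquad w^2=su^4-2ad\,u^2v^2+\frac{Dd^2}{s}v^4,$$
has an integer solution with $u,v$ coprime. Completing the square shows that $s$ is a norm from $\Q(\sqrt D)$, respectively $\Q(\sqrt b)$. These divisibility and norm conditions give the bounds below.
$$\begin{array}{l|l|l|l|l}
X&d&S\subset&S'\subset&\text{to be shown}\\ \hline
X_1(14)&\pm1,-3,5&\gen2&\gen{-1,7}&-1\notin S'\\ \hline
X_1(15)&1&1&\gen{-1,3,5}&-1\notin S'\\
&-1&1&\gen{-1,3,5}&5\notin S'\\
&-3&\gen6&\gen{-1,3,5}&-1\notin S',\ 6\notin S\\ \hline
X_1(2,10)&\pm1,-3,-7&\gen{-1}&\gen5&\\
&5&\gen{-1,5}&\gen5&5\notin S\\
&2&\gen{-1}&\gen{2,5}&2\notin S'\\ \hline
X_1(2,12)&\pm1&1&\gen{-1,3}&\\
&\pm2,5,-11&1&\gen{-1,3,d}&-1\notin S'\\
&-3&\gen3&\gen{-1,3}&-1\notin S'\\
&3&\gen3&\gen{-1,3}&3\notin S\\
&-7&\gen7&\gen{-1,3,7}&-1\notin S',\ 7\notin S
\end{array}$$
In every row the last column brings $|S||S'|$ down to $4$, so it remains to justify that column.

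The equation for $-1\in S'$ is $w^2+z^2=4bd^2v^4$, where $z=u^2+adv^2$. For $X_1(14)$ and $X_1(15)$ it forces $8\mid z$, hence $ad\equiv-1\pmod8$, which is false in the rows concerned. For $X_1(2,12)$ there are three cases.
\begin{itemize}
\item If $d=\pm2$, it forces $4\mid z$, which is impossible for coprime $u,v$.
\item If $d\equiv5\pmod8$, then $z$ is even, so $u,v$ are odd and $z\equiv4\pmod8$. This gives $(w/2)^2\equiv5\pmod8$.
\item If $d=-7$, then $7$ divides $w$, $z$ and $u$. This gives $(w/7)^2\equiv3v^4\pmod7$, and $3$ is a nonresidue.
\end{itemize}
The other six equations, in the order of the table, are
$$\begin{array}{ll}
5w^2=(5u^2-7v^2)^2-64v^4,\qquad&w^2=3\,(2(u^2+v^2)^2+3u^2v^2+6v^4),\\
w^2=5\,((u^2-2v^2)^2+5u^2v^2-5v^4),\qquad&w^2=2\,((u^2-v^2)^2+4v^4),\\
w^2=3\,((u^2+v^2)^2-3u^2v^2),&w^2=7\,(u^4+u^2v^2+v^4).
\end{array}$$
In the first, $4\nmid5u^2-7v^2$, so the right side is a nonzero square in $\Q_2$, while $5$ is not. In the next four the right side has odd valuation at $3$, $5$, $2$ and $3$ respectively. The last is impossible modulo $8$.
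\end{proof}

\section{Descent by $1-\gamma$ for $X_1(13)$, $X_1(16)$ and $X_1(18)$}

Let $J$ be the Jacobian of a curve of genus $2$ over $\Q$ with a rational point. Suppose the curve has an automorphism $\gamma$ over $\Q$ that satisfies $\gamma^2+1=0$ or $\gamma^2+\gamma+1=0$ on $J$. Put $\ell=2$ or $3$ accordingly, and $\pi=1-\gamma$. Then $\pi^2=-\ell\gamma$, so $J[\pi]\simeq(\Z/\ell\Z)^2$. Choose divisors $W_1,W_2$ representing a basis of $J[\pi]$, and functions $\varphi_j$ with divisor $\ell W_j$.

\begin{lem}\label{desc}
Let $k=\Q$ or $\Q_p$, and let the $W_j$ and $\varphi_j$ be defined over an extension $k'/k$ of degree prime to $\ell$.

(a) Evaluating $(\varphi_1,\varphi_2)$ on $k$-rational divisors of degree $0$ embeds $J(k)/\pi J(k)$ in $(k'^*/k'^{*\ell})^2$. For $k=\Q$, the values have valuation divisible by $\ell$ at all primes of good reduction not above $\ell$.

(b) We have $|J(k)/\pi J(k)|=\ell^n|J(k)[\pi]|$. Here $n$ is half the rank if $k=\Q$, $n=1$ if $k=\Q_\ell$, and $n=0$ otherwise.
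\end{lem}
\begin{proof}
(a) The dual of $\pi$ is $1-\gamma^{-1}$, which has the same kernel. So the Weil pairing with $W_1,W_2$ identifies $J[\pi]$ with $\mu_\ell^2$ over $k'$. By \cite[Theorem 2.3]{Sch}, evaluation is the connecting map $J(k')/\pi J(k')\to H^1(k',\mu_\ell^2)$. That map is injective, and its values are unramified at the primes in question. Since $J(k)/\pi J(k)$ is killed by $\ell$, taking traces shows that it injects into $J(k')/\pi J(k')$.

(b) The ratio $q=|\mathrm{coker}|/|\ker|$ on $J(k)$ is multiplicative, so $q(\pi)^2=q(\ell)$. One can compute $q(\ell)$ on a subgroup of finite index, namely $\Z^{\mathrm{rank}}$ or $\Z_p^2$.
\end{proof}

We call the images in (a) the global image and the $p$-adic image. By (b), $J(\Q)$ is finite as soon as the global image has order at most $|J(\Q)[\pi]|$.

\begin{proof}[Proof of Proposition \ref{fin} for $X_1(13)$ and $X_1(18)$]
The curves are $y^2=g^2+4mh^2$ with $m=1,2$. In terms of $U=(g+y)/2h$ the equation reads
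$$U-m/U=t(x).$$
By \eqref{t}, $\gamma(x,U)=(1/(1-x),U)$ is an automorphism of order $3$. Its quotient is the $U$-line, so $\gamma^2+\gamma+1=0$ on $J$.

Let $\zeta^2-\zeta+1=0$, $F=\Q(\zeta)$ and $\lambda=1+\zeta$, so that $\lambda^2=3\zeta$. With $\tau=3\zeta-1$ we have $g-\tau h=(x-\zeta)^3$. Let $u,u'$ be the two solutions of $U-m/U=\tau$, and let $Q,Q'$ be the corresponding points over $x=\zeta$. They are fixed by $\gamma$, and
$$\varphi=\frac{U-u}{U-u'}\qquad\text{has divisor}\qquad3(Q-Q').$$
Take $W_1=Q-Q'$, and let $W_2$ be a conjugate divisor over $x=\bar\zeta$. Only the fibres of $x$ move in degree $2$, so neither $W_j$ nor $W_1\pm W_2$ is principal. Thus we have a basis of $J[\pi]$, defined over a field whose degree is a power of $2$.

Put $L=F(u)$. For every $k$ used below, $L\otimes k$ is a field, so we may take $\varphi_2$ conjugate to $\varphi$ over $k$. By Lemma \ref{desc}, $\varphi$ alone embeds $J(k)/\pi J(k)$ in $(L\otimes k)^*$ modulo cubes.

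At the two rational points at infinity we have $U=\infty$ and $U=0$, so $\varphi=1$ and $\varphi=u/u'$. There is also a $\Q_3$-point with $x=3$ and $y\equiv1\pmod 3$, at which $v_3(U)=-1$. Hence the $3$-adic image contains $u/u'$ and
$$\rho=1+\frac{u'-u}{U-u'}=1+3(u'-u)\cdot(\text{a unit}).$$

\emph{The case $m=2$.} Here $u=\zeta^2$, $u'=2\zeta$ and $L=F$. Conjugation exchanges $W_1$ and $W_2$, so $|J(k)[\pi]|=3$ for $k=\Q,\Q_2,\Q_3$. The global image lies in $\gen{\zeta,2,\lambda}$.

Cubes of units of $\Q_3(\zeta)$ are $\pm1$ modulo $9$. As $u'-u=\lambda$, the unit $\rho$ is $1$ modulo $3$ but not modulo $9$, while $u/u'=\zeta/2$ is not $\pm1$ modulo $3$. So these two units generate the $3$-adic image, which has order $9$. It follows that the global image lies in $\gen{\zeta,2}$. This group injects into $\Q_2(\zeta)^*$ modulo cubes, and the $2$-adic image has order $3$. Hence the global image has order at most $3$, as required.

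\emph{The case $m=1$.} Let $\varepsilon-1/\varepsilon=\zeta$. Since $\zeta^3+3\zeta=\tau$, we may take $u=\varepsilon^3$, and $L=F(\varepsilon)=F(\sqrt{3+\zeta})$. The element $3+\zeta$ is a prime of norm $13$. So $L$ is a totally complex quartic field of discriminant $117$, and its class number is $1$ by Minkowski's bound. Moreover $3+\zeta$ is congruent to the nonresidue $-1$ modulo $\lambda$, and to the nonresidue $7$ modulo $3+\bar\zeta$. Hence no prime of $F$ above $3$ or $13$ splits in $L$.

The nontrivial automorphism of $L/F$ inverts $\varphi$. So the global values of $\varphi$ have norm $1$ to $F$, and have valuation $0$ above $3$ and $13$. The global image therefore consists of classes of units whose norm to $F$ is a cube. The units modulo cubes form a group of order $9$, and the norm of $\zeta$ is not a cube, so these classes form a group of order $3$. It contains $\varepsilon$, which has norm $-1$. Thus the global image is trivial if $\varepsilon$ is not in the $3$-adic image.

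Frobenius over $\Q_3(\zeta)$ negates both $W_1$ and $W_2$. So $J(\Q_3)[\pi]=0$, and the $3$-adic image has order $3$. As $(u'-u)^2=\tau^2+4$ has norm $13$, the element $\rho$ is $1$ modulo $\lambda^2$ but not modulo $\lambda^3$. It is therefore not a cube, and it generates the $3$-adic image. If $\varepsilon$ lay in that image, we would have $\varepsilon\equiv z^3\pmod3$ for a local unit $z$, and then
$$\lambda=1+\varepsilon-1/\varepsilon\equiv(1+z-1/z)^3\pmod{\lambda^2}.$$
This is impossible, since $\lambda$ is a uniformizer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fin} for $X_1(16)$]
Write the twist as $dy^2=f(x)=xAB$, where $A=x^2+1$ and $B=x^2+2x-1$. The automorphism $\gamma(x,y)=(-1/x,y/x^3)$ has the hyperelliptic involution as its square. It permutes the zeros of $A$ and those of $B$, and it sends $2\infty$ to the equivalent divisor $2(0,0)$. So $J_d[\pi]$ is rational, and we may take $(\varphi_1,\varphi_2)=(A,B)$.

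Modulo squares of functions, $A$ equals both $A/x^2$ and $dxB$, and likewise with $A$ and $B$ exchanged. Hence $P-\infty$ maps to $(A(P),B(P))$, where a zero entry is to be replaced by $dx$ times the other entry. In particular $(0,0)-\infty$ maps to $(1,-1)$, and $(i,0)+(-i,0)-2\infty$ maps to $(2,2)$. We must show that these two classes generate the global image.

We first find a class $(5,\text{unit})$ in the $2$-adic image, using points with $y=1$. If $d$ is even, $f-d$ has a root $x\equiv2\pmod4$ in $\Z_2$, and there $A\equiv5\pmod8$. If $d$ is odd, then modulo $x^2-dx-1$ we have
$$f=(d+2)\bigl(d(d^2+3)x+d^2+2\bigr)\equiv d\pmod4.$$
Also $f-d\equiv(x^2+x+1)(x^3+x^2+1)\pmod2$. By Hensel's lemma, $f-d$ has a monic factor $q\equiv x^2-dx-1\pmod4$ over $\Z_2$. The product of $A$ over its roots is $q(i)q(-i)\equiv5\pmod8$. In both cases the second coordinate is a unit, because $B\equiv A\pmod 2$. The $2$-adic image has order $8$, so it is generated by $(1,-1)$, $(2,2)$ and $(5,\text{unit})$. In each of its elements the two valuations have the same parity.

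Now let $(\alpha,\beta)$ lie in the global image, with $\alpha,\beta$ squarefree divisors of $2d$. From the shape of $A$ and $B$, we see that $\alpha$ is a norm from $\Q(i)$ and $\beta$ is a norm from $\Q(\sqrt2)$. Multiplying by $(2,2)$ and $(1,-1)$ if necessary, we may assume that $\alpha$ is odd and $\beta>0$. Then $\beta$ is odd by the preceding paragraph. For our values of $d$, the norm conditions leave only two nontrivial possibilities.
\begin{itemize}
\item $(\alpha,\beta)=(d,1)$ with $d=5$ or $13$. Here $i\in\Q_d$, and neither $2$ nor $i$ is a square there. The $d$-adic image has order $4$, so it is generated by $(2,2)$ and the image $(d\,i\,B(i),B(i))$ of $(i,0)-\infty$. The product of the coordinates is thus $1$ or $d\,i$ modulo squares, and never $d$.
\item $(\alpha,\beta)=(1,7)$ with $d=-7$. Here $B$ has a root $x_0\equiv2\pmod7$ in $\Z_7$, and $A(x_0)\equiv5$ is a nonresidue. The $7$-adic image has order $4$, so its only elements with square first coordinate are $(1,\pm1)$.
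\end{itemize}
Both are excluded, and $J_d(\Q)$ is finite.
\end{proof}

This completes the proof of Proposition \ref{fin}, and with it the proof of Theorem \ref{main}.

\begin{thebibliography}{99}\small

\bibitem{Av} \"O. Avci, \emph{Existence and non-existence of rational elliptic curves with prescribed torsion subgroups over quadratic fields}, arXiv:2602.07723.

\bibitem{Baa} H. Baaziz, \emph{Equations for the modular curve $X_1(N)$ and models of elliptic curves with torsion points}, Math. Comp. 79 (2010), 2371--2386.

\bibitem{BD} B. S. Banwait and M. Derickx, \emph{Torsion subgroups of elliptic curves over quadratic fields and a conjecture of Granville}, arXiv:2401.14514.

\bibitem{BM} G. Billing and K. Mahler, \emph{On exceptional points on cubic curves}, J. London Math. Soc. 15 (1940), 32--43.

\bibitem{BBDN} J. Bosman, P. Bruin, A. Dujella and F. Najman, \emph{Ranks of elliptic curves with prescribed torsion over number fields}, Int. Math. Res. Not. (2014), 2885--2923.

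\bibitem{Cas} J. W. S. Cassels, \emph{Lectures on Elliptic Curves}, Cambridge University Press, 1991.

\bibitem{DFK} J. R. Doyle, X. Faber and D. Krumm, \emph{Preperiodic points for quadratic polynomials over quadratic fields}, arXiv:1309.6401.

\bibitem{Kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992), 221--229.

\bibitem{KN} S. Kamienny and F. Najman, \emph{Torsion groups of elliptic curves over quadratic fields}, Acta Arith. 152 (2012), 291--305; arXiv:1103.5906.

\bibitem{Ken} M. A. Kenku, \emph{Certain torsion points on elliptic curves defined over quadratic fields}, J. London Math. Soc. (2) 19 (1979), 233--240.

\bibitem{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. 109 (1988), 125--149.

\bibitem{Kru} D. Krumm, \emph{Quadratic points on modular curves}, Ph.D. thesis, University of Georgia, 2013.

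\bibitem{Kub} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) 33 (1976), 193--237.

\bibitem{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{MT} B. Mazur and J. Tate, \emph{Points of order 13 on elliptic curves}, Invent. Math. 22 (1973), 41--49.

\bibitem{Naj1} F. Najman, \emph{Torsion of elliptic curves over quadratic cyclotomic fields}, Math. J. Okayama Univ. 53 (2011), 75--82.

\bibitem{Naj2} F. Najman, \emph{Complete classification of torsion of elliptic curves over quadratic cyclotomic fields}, J. Number Theory 130 (2010), 1964--1968.

\bibitem{PS} B. Poonen and E. F. Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. Reine Angew. Math. 488 (1997), 141--188.

\bibitem{Rab} F. P. Rabarison, \emph{Structure de torsion des courbes elliptiques sur les corps quadratiques}, Acta Arith. 144 (2010), 17--52.

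\bibitem{Sch} E. F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. 310 (1998), 447--471; arXiv:1507.08325.

\bibitem{Ser} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{ST} J. H. Silverman and J. Tate, \emph{Rational Points on Elliptic Curves}, Springer, 1992.

\bibitem{Trb} A. Trbovi\'c, \emph{Torsion groups of elliptic curves over quadratic fields $\Q(\sqrt d)$, $0<d<100$}, arXiv:1806.05993.

\end{thebibliography}

\end{document}
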